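\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{hyp}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
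\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\epsilon}
\newcommand{\bT}{\overline{T}_N}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Lifetime and phase diffusion of wandering bumps\\ for Hawkes processes on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ nonlinear Hawkes processes on a circle whose large population limit has a stable manifold of bump profiles. For the cosine kernel and a steep sigmoid firing rate, Agathe-Nerine proved that the voltage stays near this manifold for times polynomial in $N$, and that its phase is Brownian on the time scale $N$. We determine how long this behavior lasts, for every sigmoid that admits a linearly stable bump. When the rest state is also stable, the mean lifetime of the bump is equivalent to $C_*e^{N\Delta}$, with explicit $C_*$ and $\Delta$, and the rescaled lifetime is exponentially distributed in the limit. The phase satisfies an invariance principle on every diverging time scale up to and including the lifetime. For a general even Lipschitz kernel, we prove confinement and the invariance principle up to times $e^{cN}$.
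\end{abstract}

\section{Introduction}
\subsection{Hawkes processes and the lifetime of a bump}

Place $N$ neurons at the points $x_i=-\pi+2\pi i/N$ of the circle $S=\R/2\pi\mathbb Z$. Neuron $i$ has emitted $Z_{N,i}(t)$ spikes by time $t$. It fires at rate $f(U_{N,i}(t-))$, where its voltage is
\begin{equation}\label{eq:model}
U_{N,i}(t)=e^{-t}U_{N,i}(0)+\frac{2\pi}{N}\sum_{j=1}^N w(x_i-x_j)\int_0^t e^{-(t-s)}\,dZ_{N,j}(s).
\end{equation}
Our central example, called the \emph{ring model} below, is
\begin{equation}\label{eq:ring}
w=\cos,\qquad f(u)=\bigl(1+e^{-(u-\varrho)/\kappa}\bigr)^{-1},\qquad \kappa>0,\ \varrho\in\R .
\end{equation}
On bounded time intervals, the voltage profile $U_N$ converges as $N\to\infty$ to a solution of the Neural Field Equation \cite{Amari,CDLO}
\begin{equation}\label{eq:NFE}
\partial_t u=\Psi(u):=-u+w*f(u).
\end{equation}
This equation commutes with rotations, so a stationary bump generates a circle $\cU$ of equilibria. In a finite network the spikes push the bump along $\cU$, and they may eventually destroy it.

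Agathe-Nerine \cite{AN} studied the ring model for $|\varrho|<1$, small $\kappa$, and initial data close to $\cU$. She proved that $U_N$ remains close to $\cU$ up to time $N^\alpha$, for any fixed $\alpha$, and that the position of the bump converges to a Brownian motion on the time scale $N$. Two questions remain: how long does the bump live, and is its motion Brownian during all of that time?

We answer both for the ring model. The time needed to move a given small distance away from $\cU$ is exponential in $N$, and we compute its exponent. In the bistable regime, which contains the case $\varrho\neq0$ of \cite{AN}, we prove an Eyring--Kramers formula for the lifetime, including the prefactor. The phase is Brownian, with one and the same variance, on all time scales from $1$ up to the lifetime. On the last scale, the limit is a Brownian motion stopped at an independent exponential time. The initial profile may be anywhere in the basin of attraction of $\cU$, and $\kappa$ need not be small.

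The second question is not settled by an upper bound on the drift of the phase. A drift of size $\beta$ is negligible only up to times of order $1/(N\beta^2)$, so even an exponentially small drift could dominate before the bump dies. We use the exact reflection symmetry of the finite network instead. This argument does not depend on the form of the kernel, so it also gives the extension to general kernels proposed in \cite{AN}.

\paragraph{Organization of the paper} Section \ref{S:notation} fixes the notation and the model. Section \ref{S:results} states the results, relates them to earlier work and outlines the proofs. Section \ref{S:stat} treats the deterministic equation, Section \ref{S:long} the exit times, and Section \ref{S:fluct} the phase. The expansions of the generator are proved in the appendix.

\subsection{Notations and definition}\label{S:notation}
\subsubsection{Notations}

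Throughout, $\eps:=2\pi/N$, and estimates are meant for $N$ large enough. The positive constants $c,C$ do not depend on $N$ and may change from line to line. The norm of $L^2(S)$ is $\|\cdot\|$, and $\psi_t$ is the flow of \eqref{eq:NFE} on $L^2(S)$. Convergence in law is written $\Rightarrow$; for processes it takes place in $\mathbb D(\R_+,\R)$. We write $Y_N=O_{\bP}(y_N)$ when $Y_N/y_N$ is tight. The letter $W$ denotes a standard Brownian motion.

Let $E_N\subset L^2(S)$ be the space of functions that are constant on each cell $I_i=(x_{i-1},x_i]$. The value of $u\in E_N$ on $I_i$ is $u_i$. We set $w_j:=\sum_i w(x_i-x_j)\one_{I_i}\in E_N$.

\subsubsection{Definition of the model}

The following assumption is always in force. The ring model satisfies it.

\begin{hyp}\label{hyp:fw}
The kernel $w:S\to\R$ is even and Lipschitz. The function $f$ is smooth, with $f>0$ and $f'>0$. The functions $f$, $f'/f$ and all derivatives of $f$ are bounded.
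\end{hyp}

\begin{deff}
Let $\pi_1,\dots,\pi_N$ be independent Poisson measures on $\R_+^2$ with Lebesgue intensity. Given $U_N(0)\in E_N$, the process $U_N=\sum_iU_{N,i}\one_{I_i}$ is defined by \eqref{eq:model} and
\[
Z_{N,i}(t)=\int_0^t\int_0^\infty\one_{\{y\le f(U_{N,i}(s-))\}}\,\pi_i(ds,dy).
\]
\end{deff}

Since $f$ is bounded, this system is solved jump by jump. The process $U_N$ is strong Markov on $E_N$, with generator
\begin{equation}\label{eq:gen}
\cA g(u)=-Dg(u)[u]+\sum_{j=1}^Nf(u_j)\bigl(g(u+\eps w_j)-g(u)\bigr).
\end{equation}
We denote its filtration by $(\cF_t)$ and its law started from $u$ by $\bP_u$. In the proofs we write $U$ for $U_N$.

\section{Lifetime and diffusion of wandering bumps}\label{S:results}
\subsection{Main results}
\subsubsection{Stationary solutions}

Let $\hat u$ be an even stationary solution of \eqref{eq:NFE}. It is smooth, because convolution with $w$ gains one derivative. Put
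\[
u_\phi:=\hat u(\cdot-\phi),\qquad \dot u_\phi:=\partial_\phi u_\phi,\qquad \cU:=\{u_\phi:\phi\in S\},\qquad d(u):=\operatorname{dist}_{L^2}(u,\cU).
\]
The linearization $\cL_\phi g:=-g+w*(f'(u_\phi)g)$ is self-adjoint for the scalar product $\langle g_1,g_2\rangle_\phi:=\int_S g_1g_2f'(u_\phi)$, whose norm $\|\cdot\|_\phi$ is equivalent to $\|\cdot\|$. Moreover $\cL_\phi\dot u_\phi=0$.

\begin{hyp}[Stable bump]\label{hyp:bump}
We have $\int_S\hat u(x)\cos x\,dx>0$, and there is $\gamma>0$ such that $\langle\cL_0g,g\rangle_0\le-\gamma\|g\|_0^2$ whenever $\langle g,\dot u_0\rangle_0=0$.
\end{hyp}

In the ring model, the stationary solutions are the functions $r\cos(\cdot-\phi)$ with $r\ge 0$ and $b(r)=0$, where
\[
b(r):=-r+\int_S\cos y\,f(r\cos y)\,dy=r\,(J(r)-1),\qquad J(r):=\int_S\sin^2y\,f'(r\cos y)\,dy .
\]

\begin{prop}\label{prop:diagram}
The ring model has a bump satisfying Assumption \ref{hyp:bump} if and only if $\sup_{r>0}J(r)>1$. In that case the bump is $\hat u=A\cos$ for a unique $A>0$. We have $b'(A)<0$ and $b<0$ on $(A,\infty)$, and one of the following holds.
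\begin{enumerate}
\item[(a)] (Bistable regime.) $\pi f'(0)<1$. There is $A_-\in(0,A)$ with $b<0$ on $(0,A_-)$, $b>0$ on $(A_-,A)$ and $b'(A_-)>0$.
\item[(b)] $\pi f'(0)\ge1$. Then $b>0$ on $(0,A)$, and we set $A_-:=0$.
\end{enumerate}
\end{prop}

If $|\varrho|<1$ and $\kappa\to0$, then $J(\sqrt2)\to\sqrt{2-\varrho^2}>1$, and $f'(0)\to0$ unless $\varrho=0$. So the parameters of \cite{AN} are covered, and they are bistable when $\varrho\ne0$. From now on we assume $\sup J>1$ whenever we speak of the ring model.

\subsubsection{Representation on the manifold}

The \emph{phase} of a profile is the direction of its first Fourier coefficient:
\[
z(u):=\int_Su(x)e^{ix}dx,\qquad \Theta(u):=\arg z(u)\in S,
\]
with $\arg 0:=0$. Thus $\Theta(u_\phi)=\phi$. Let $\Theta_N(t)$ be a real-valued lift of $\Theta(U_N(t))$ that is constant between spikes and has jumps in $(-\pi,\pi]$. Its limiting variance will be
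\begin{equation}\label{eq:sigma}
\sigma^2:=\frac{2\pi}{\mu^2}\int_Sf(\hat u)(\hat u')^2,\qquad \mu:=\int_Sf'(\hat u)(\hat u')^2 .
\end{equation}
In the ring model $\mu=A^2J(A)=A^2$, so that
\begin{equation}\label{eq:sigmaring}
\sigma^2=\frac{2\pi}{A^2}\int_S\sin^2x\,f(A\cos x)\,dx .
\end{equation}

In the ring model we also use the \emph{amplitude} $R_N(t):=\bigl|\frac2N\sum_jU_{N,j}(t)e^{ix_j}\bigr|$. Its large deviations are governed by
\begin{equation}\label{eq:F}
F(r,p):=-r+\int_Sf(r\cos y)\int_0^{\cos y}e^{ps}\,ds\,dy,\qquad r\ge0,\ p\in\R .
\end{equation}
We have $\partial_pF>0$, $F(r,0)=b(r)$, and $F(r,p)\to\pm\infty$ as $p\to\pm\infty$. Hence $F(r,\cdot)$ has a unique zero $p(r)$, which is smooth in $r$ and has the sign of $-b(r)$. The \emph{quasi-potential} is
\[
V(r):=\int_A^rp(s)\,ds .
\]
It increases on $[0,A_-]$, decreases to $0$ on $[A_-,A]$ and increases on $[A,\infty)$. It tends to infinity, because $r\le2\pi\|f\|_\infty e^{|p(r)|}$. For $r>0$ set
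\[
\nu(r):=\partial_pF(r,p(r)),\qquad
\omega(r):=\frac{p'(r)}2\,\partial_p^2F(r,p(r))+\frac1{2r}\int_Sf(r\cos y)\sin^2y\;e^{p(r)\cos y}\,dy .
\]
At $A$, and at $A_-$ in the bistable regime, implicit differentiation gives $V''=-b'/\nu\neq0$. In the bistable regime we define
\begin{equation}\label{eq:Tbar}
\bT:=C_*e^{N\Delta},\qquad \Delta:=\frac{V(A_-)}{2\pi},\qquad
C_*:=\frac{2\pi}{\sqrt{|b'(A)|\,b'(A_-)}}\sqrt{\frac{\nu(A_-)}{\nu(A)}}\,\exp\Bigl(\int_{A_-}^A\frac{\omega(r)}{\nu(r)}\,dr\Bigr).
\end{equation}

\subsubsection{Long time behavior}

In all the theorems, $U_N(0)$ is deterministic and
\begin{equation}\label{eq:init}
\|U_N(0)-\rho\|\to0\quad\text{for some }\rho\in L^2(S)\text{ with }\lim_{t\to\infty}d(\psi_t(\rho))=0 .
\end{equation}
We shall see that $\psi_t(\rho)$ then converges to some $u_{\theta_0}$, and that every $\rho$ close to $\cU$ is allowed. We discard an initial layer of length $T_0:=C_0\log N$, where $C_0\ge10$ is a large constant depending only on $(w,f,\hat u)$. In the ring model, for $0<r_0<A<r_1\le\infty$, set
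\[
\tau_N(r_0,r_1):=\inf\{t\ge0:\ R_N(T_0+t)\notin(r_0,r_1)\}.
\]

\begin{thm}[Lifetime]\label{thm:life}
Consider the ring model.
\begin{enumerate}
\item[(i)] If $A_-<r_0<A<r_1<\infty$, then
\[
\frac1N\log\tau_N(r_0,r_1)\longrightarrow\frac1{2\pi}\min\{V(r_0),V(r_1)\}\quad\text{in probability.}
\]
\item[(ii)] In the bistable regime, fix any $r_0\in(0,A_-)$ and call $\tau_N:=\tau_N(r_0,\infty)$ the lifetime of the bump. Then
\[
\bE[\tau_N]=(1+o(1))\,C_*e^{N\Delta}.
\]
\end{enumerate}
\end{thm}

After time $T_0$ we have $d(U_N)=\sqrt\pi\,|R_N-A|+O((1+R_N)/N)$; see \eqref{eq:dr}. So for $0<\eta<\sqrt\pi(A-A_-)$, part (i) says that $U_N$ stays within distance $\eta$ of $\cU$ for a time
\[
\exp\Bigl(\frac N{2\pi}\min_\pm V\bigl(A\pm\eta/\sqrt\pi\bigr)+o(N)\Bigr),
\]
and no longer. This replaces the horizon $N^\alpha$ of \cite{AN}.

For a time scale $T>0$, define the rescaled phase
\[
\widehat\Theta_N^{\,T}(s):=\sqrt{N/T}\,\bigl(\Theta_N(T_0+sT)-\Theta_N(T_0)\bigr),\qquad s\ge0 .
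\]

\begin{thm}[Phase]\label{thm:phase}
Consider the ring model.
\begin{enumerate}
\item[(i)] Let $T_N\to\infty$. Assume that $T_N=o(\bT)$ if $A_->0$, and that $\limsup\frac1N\log T_N<V(0)/2\pi$ if $A_-=0$. Then $\widehat\Theta_N^{\,T_N}\Rightarrow\sigma W$.
\item[(ii)] In the bistable regime,
\[
\Bigl(\tau_N/\bT,\ \widehat\Theta_N^{\,\bT}\bigl(\,\cdot\wedge(\tau_N/\bT)\bigr)\Bigr)\Rightarrow\bigl(\cE,\ \sigma W(\,\cdot\wedge\cE)\bigr),
\]
where $\cE$ is exponential with mean $1$ and independent of $W$.
\end{enumerate}
\end{thm}

In particular, the net angle traveled by the bump during its life, divided by $(\bT/N)^{1/2}$, converges to the Laplace law with density $(\sigma\sqrt2)^{-1}e^{-\sqrt2|x|/\sigma}$.

For general kernels we need one more notion. A set $\cH\subset L^2(S)$ is \emph{uniformly attracted} if $\sup_{u\in\cH}d(\psi_t(u))\to0$ as $t\to\infty$.

\begin{thm}[General kernels]\label{thm:general}
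Under Assumptions \ref{hyp:fw} and \ref{hyp:bump}, there is $c_0>0$ such that the following holds.
\begin{enumerate}
\item[(i)] $\Theta(U_N(T_0))\to\theta_0$ in probability. If $2\le T_N\le e^{c_0N}$, then
\[
\sup_{T_0\le t\le T_0+T_N}\|U_N(t)-u_{\Theta_N(t)}\|=O_{\bP}\Bigl(\sqrt{\log(T_N)/N}\Bigr).
\]
For arbitrary $T_N\ge2$, this supremum tends to $0$ in probability if and only if $\log T_N=o(N)$.
\item[(ii)] If $T_N\to\infty$ and $T_N\le e^{c_0N}$, then $\widehat\Theta_N^{\,T_N}\Rightarrow\sigma W$.
\item[(iii)] Let $\cD\supset\cU$ be a bounded open subset of $L^2(S)$, invariant under rotations and reflections, with $\inf_{\cD}|z|>0$. Assume that the $\delta$-neighborhood of $\cD$ is uniformly attracted for some $\delta>0$. Let $\tau_{\cD}$ be the exit time of $U_N(T_0+\cdot)$ from $\cD$. Then $\widehat\Theta_N^{\,T_N}\Rightarrow\sigma W$ for every $T_N\to\infty$ such that $\tau_{\cD}/T_N\to\infty$ in probability.
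\end{enumerate}
\end{thm}

\begin{remark}
Taking $T_N$ proportional to $N$ in (i) and (ii) recovers the diffusion theorem of \cite{AN}, with one correction. The variance in the July 2023 version of \cite{AN} lacks the factor $A^{-2}$ of \eqref{eq:sigmaring}, because the derivative of the isochron is normalized there by $\|\dot u_\phi\|_\phi$ instead of its square. The factor can be seen directly: a spike of neuron $j$ adds $\eps e^{ix_j}$ to a vector close to $Ae^{i\phi}$, and so turns it by about $\eps A^{-1}\sin(x_j-\phi)$.
\end{remark}

\subsection{Link with the literature}

Large networks of Hawkes processes were studied in \cite{DFH}, and their convergence to \eqref{eq:NFE} in \cite{CDLO}. Stability for polynomial times was obtained in \cite{AN1} near a single equilibrium and in \cite{AN} near a circle of bumps. Lu\c con and Poquet \cite{LP} then proved that a standing front on the line diffuses on the time scale corresponding to our $T_N=N$. Their variance has the same form as \eqref{eq:sigma}. Formulas of this type were derived heuristically in \cite{BF,KE}. For mean-field rotators, phase diffusion on the scale $N$ is due to \cite{BGP}, and confinement up to times $e^{o(N)}$ to \cite{Coppini}.

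Confinement for an exponentially long time, with an unidentified exponent, is known in several neighboring settings. These include neural fields driven by Gaussian noise \cite{MB,Mac} and mean-field diffusions near a stable equilibrium \cite{CC}. Theorem \ref{thm:general}(i) is the counterpart for Hawkes processes, and its proof is a standard exponential Lyapunov argument. The papers \cite{Mac,AM} also describe the occupation measure and the mean drift of the phase over long times, whereas our statements concern its fluctuations. An exponential limit law for exit times in another model of spiking neurons is proved in \cite{LM}.

Sharp asymptotics for mean exit times are classical for reversible diffusions \cite{BEGK} and are known for birth and death processes \cite{CCM}. For more general jump processes, the WKB method gives formal expansions \cite{MSKTM}, which have been applied to neuronal populations in \cite{Bressloff}. Bump extinction near a saddle-node bifurcation is analyzed through an amplitude equation in \cite{Kil}. Our test functions come from the WKB ansatz. We know of no earlier proof, for the system \eqref{eq:model}, of a sharp lifetime estimate or of an invariance principle beyond the scale $N$.

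\subsection{Strategy of proof}
\subsubsection{About Theorem \ref{thm:life}}

In the ring model, $U_N$ is described by one complex number, up to a transient. We apply the generator to functions $G$ of the amplitude with $G'=e^{V/\eps}\varphi$. The leading term vanishes by the definition of $V$, and the next one is a nondegenerate first order operator in $\varphi$. Solving this equation gives an approximate solution of $\cA G=-1$. Its error has no sign and is exponentially large near $A_-$. We dominate the error by a second function of the same form, whose value near $A$ is smaller by a factor $\sqrt\eps$. This produces matching sub- and supersolutions.

\subsubsection{About Theorems \ref{thm:phase} and \ref{thm:general}}

After a small correction, the phase is a martingale plus the integral of a drift $\beta$ that changes sign under the reflections of the network. A typical state lies within $O(N^{-1/2})$ of one of its mirror images. The spike trains started from two such states have bounded relative entropy, so they can be made equal with probability bounded below. It follows that $\bE_u\int_0^t\beta$ is bounded uniformly in $t$. A martingale approximation in the manner of Gordin \cite{Gordin} then removes the drift on every time scale. The coupling argument is related to those of \cite{BM} for Hawkes processes and to the asymptotic couplings of \cite{HMS}.

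\subsubsection{Extensions}

Two questions are left open. For a general kernel we do not identify the exponent of $\tau_{\cD}$, since there is no reduction to an amplitude. In the ring model with $A_-=0$ we obtain exponents but no prefactor.

\section{Stationary solutions (proofs)}\label{S:stat}
\subsection{The ring model}

\begin{proof}[Proof of Proposition \ref{prop:diagram}]
We first show that $J'$ has at most one zero in $(0,\infty)$, and is positive before it and negative after it. This is a variation diminishing argument. We have $J(r)=2\int_0^1\sqrt{1-t^2}\,k(rt)\,dt$, where
\[
k(s):=f'(s)+f'(-s)=\frac{1+hh_0}{\kappa(h+h_0)^2},\qquad h=\cosh(s/\kappa),\quad h_0=\cosh(\varrho/\kappa).
\]
For $s>0$, $k'(s)$ has the sign of $h_0^2-2-hh_0$. So there is $s_*\ge0$ with $k'>0$ on $(0,s_*)$ and $k'<0$ on $(s_*,\infty)$. Now
\[
J'(r)=2r^{-3}\int_0^rs\sqrt{r^2-s^2}\,k'(s)\,ds .
\]
This is negative for all $r$ if $s_*=0$, and it is positive for $0<r\le s_*$. For $r>s_*>0$, it has the sign of
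\[
\int_0^\infty s\,k'(s)\Bigl(1+\frac{s_*^2-s^2}{r^2-s_*^2}\Bigr)_+^{1/2}ds .
\]
The last factor is strictly decreasing in $r$ when $s<s_*$ and nondecreasing in $r$ when $s>s_*$. The integral is therefore strictly decreasing in $r$, which proves the claim.

We have $J(0)=\pi f'(0)$ and $J(r)\le2\pi/r$, and $b'(r)=rJ'(r)$ at every positive zero of $b$. If $\sup J>1$, the stated sign patterns follow. If $\sup J\le1$, no positive zero of $b$ has $b'<0$.

Finally let $\hat u=r\cos$ with $r>0$ and $b(r)=0$. Then $\cL_0\sin=0$ and $\cL_0\cos=b'(r)\cos$. These two functions are orthogonal for $\langle\cdot,\cdot\rangle_0$, and $\cL_0=-\mathrm{Id}$ on their orthogonal complement. So Assumption \ref{hyp:bump} holds exactly when $b'(r)<0$.
\end{proof}

\subsection{Projection on the manifold}

We now work with a general kernel, under Assumption \ref{hyp:bump}. The field $\Psi$ is globally Lipschitz on $L^2(S)$. Since $w$ and $f''$ are bounded,
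\begin{equation}\label{eq:taylor}
\Psi(u_\phi+v)=\cL_\phi v+O(\|v\|^2).
\end{equation}
For $u$ with $z(u)\ne0$, put $\phi=\Theta(u)$ and $v=u-u_\phi$, and define
\[
\alpha(u):=\mu^{-1}\langle v,\dot u_\phi\rangle_\phi,\qquad \theta(u):=\phi+\alpha(u),\qquad Q(u):=\|v-\alpha(u)\dot u_\phi\|_\phi^2 .
\]
Note that $\mu=\|\dot u_\phi\|_\phi^2$. These maps are smooth, with bounded derivatives of each order, on every set $\cO_\delta:=\{\|u\|<1/\delta,\ |z(u)|>\delta\}$. The corrected phase $\theta$ is an explicit substitute for the isochronal phase.

\begin{lem}\label{lem:Q}
There is $\delta_0>0$ such that, whenever $d=d(u)\le2\delta_0$,
\begin{gather*}
\|v\|+|\alpha(u)|+\|DQ(u)\|\le Cd,\qquad cd^2\le Q(u)\le Cd^2,\qquad DQ(u)[\Psi(u)]\le-cQ(u),\\
D\theta(u)[g]=\mu^{-1}\langle g,\dot u_\phi\rangle_\phi+O(d\|g\|),\qquad D\theta(u)[\Psi(u)]=O(d^2).
\end{gather*}
\end{lem}

\begin{proof}
The map $\Theta$ is Lipschitz near $\cU$ and $\Theta(u_\phi)=\phi$, so $\|v\|\le Cd$. Hence $|\alpha|\le Cd$ and $Q\le Cd^2$. Conversely, $d\le\|u-u_{\phi+\alpha}\|\le C\sqrt Q+Cd^2$, so $Q\ge cd^2$ for small $\delta_0$.

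Let $\Pi_\phi$ be the $\langle\cdot,\cdot\rangle_\phi$-orthogonal projection onto $\dot u_\phi^\perp$. Then $Q=\|\Pi_\phi(u-u_\phi)\|_\phi^2$. Since $\Pi_\phi\dot u_\phi=0$, the partial derivative of this expression in $\phi$ is $O(\|v\|^2)$. Therefore
\[
DQ(u)[g]=2\langle\Pi_\phi v,g\rangle_\phi+O(d^2\|g\|).
\]
By \eqref{eq:taylor} and $\cL_\phi v=\cL_\phi\Pi_\phi v$, we get $DQ[\Psi]\le-2\gamma Q+O(d^3)$.

Similarly, the partial derivative in $\phi$ of $\phi+\mu^{-1}\langle u-u_\phi,\dot u_\phi\rangle_\phi$ is $O(\|v\|)$. This gives the formula for $D\theta$. The last estimate follows from \eqref{eq:taylor} and $\langle\cL_\phi v,\dot u_\phi\rangle_\phi=0$.
\end{proof}

Along a solution of \eqref{eq:NFE} started close to $\cU$, the function $Q$ thus decays exponentially and $\theta$ converges. So a small tube around $\cU$ is uniformly attracted. Under \eqref{eq:init}, $\psi_t(\rho)$ converges to some $u_{\theta_0}$, and by continuity of the flow a small ball around $\rho$ is uniformly attracted.

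\section{Long time behavior (proofs)}\label{S:long}
\subsection{Confinement for a general kernel}

Since $w$ is Lipschitz and $f$ is bounded, $\|\eps\sum_jf(u_j)w_j-w*f(u)\|_\infty\le C\eps$ for all $u\in E_N$. If the first two derivatives of $g$ are bounded near $u$, it follows that
\begin{equation}\label{eq:genapprox}
\cA g(u)=Dg(u)[\Psi(u)]+O(\eps).
\end{equation}
It also follows that $U(t)-U(0)-\int_0^t\Psi(U(s))ds$ is, up to an error $O(\eps t)$, an $L^2(S)$-valued martingale with second moment at most $C\eps t$. The inequalities of Doob and Gr\"onwall give
\begin{equation}\label{eq:LLN}
\sup_{u\in E_N}\bE_u\sup_{s\le t}\|U(s)-\psi_s(u)\|^2\le C_t/N .
\end{equation}
We call $\cC_K:=\{u\in E_N:\ d(u)\le KN^{-1/2}\}$ the \emph{core}.

\begin{prop}\label{prop:conf}
\begin{enumerate}
\item[(a)] For $u\in E_N$, $0<x\le\delta_0$ and $t\ge0$,
\[
\bP_u\Bigl(\sup_{s\le t}d(U(s))>x\Bigr)\le\bigl(e^{CNd(u)^2}+Ct\bigr)e^{-cNx^2}.
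\]
\item[(b)] If $\cH$ is uniformly attracted, then $\limsup_N\sup_{u\in\cH\cap E_N}\bP_u(U(T_0)\notin\cC_K)\le C/K^2$.
\item[(c)] Under \eqref{eq:init}, $\sqrt N\,d(U(T_0))$ is tight and $\Theta(U(T_0))\to\theta_0$ in probability.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $d(u)\le\delta_0$. By Lemma \ref{lem:Q} and \eqref{eq:genapprox},
\begin{equation}\label{eq:AQ}
\cA Q\le-cQ+C\eps,\qquad |Q(u+\eps w_j)-Q(u)|\le C\eps(\sqrt Q+\eps).
\end{equation}
Use $e^y-1-y\le Cy^2$ for bounded $y$. For a small fixed $\lambda>0$ we obtain
\[
\cA e^{\lambda NQ}\le e^{\lambda NQ}\bigl(-c\lambda NQ+C\lambda^2NQ+C\bigr)\le e^{\lambda NQ}(C-c'NQ)\le C'.
\]
Dynkin's formula at the first time $d$ exceeds $x$ gives (a). The case $d(u)>x$ is trivial.

(b) Choose $\delta_1>0$ so small that the bound in (a), with $d(u)\le\delta_1$, $x=\delta_0$ and $t=T_0$, tends to $0$. Choose $t_1$ with $d(\psi_{t_1}(u))\le\delta_1/2$ on $\cH$. By \eqref{eq:LLN}, $d(U(t_1))\le\delta_1$ with probability $1-o(1)$; we work on this event. Let $\zeta$ be the first time after $t_1$ at which $d(U)>\delta_0$. Then $\zeta>T_0$ with probability $1-o(1)$, and \eqref{eq:AQ} gives
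\begin{equation}\label{eq:Qdecay}
\bE\bigl[Q(U(t))\one_{t<\zeta}\mid\cF_{t_1}\bigr]\le e^{-c(t-t_1)}Q(U(t_1))+C/N,\qquad t\ge t_1 .
\end{equation}
We fix $C_0\ge\max(10,2/c)$ and apply Markov's inequality at $t=T_0$.

(c) Tightness follows from (b). Before $\zeta$ we have $|\cA\theta|\le C(Q+\eps)$, and the martingale part of $\theta(U)$ has bracket at most $C\eps$ per unit time. By \eqref{eq:Qdecay}, the conditional mean distance between $\theta(U(t_1))$ and $\theta(U(T_0\wedge\zeta))$ is at most $CQ(U(t_1))+o(1)$. Let $N\to\infty$ using \eqref{eq:LLN}, and then let $t_1\to\infty$. This gives $\theta(U(T_0))\to\theta_0$. Finally, $\alpha(U(T_0))\to0$.
\end{proof}

By (c) and the Markov property at $T_0$, it suffices to prove convergence in law or in probability for the process started from an arbitrary sequence $u_N\in\cC_K$, with $K$ fixed and $T_0$ replaced by $0$. We use this reduction without further mention.

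\begin{proof}[Proof of Theorem \ref{thm:general}(i)]
Apply Proposition \ref{prop:conf}(a) with $t=T_N$ and $x=\min(\delta_0,L\sqrt{\log(T_N)/N})$, where $L$ is large. Since $\|u-u_{\Theta(u)}\|\le Cd(u)$ near $\cU$, this gives the upper bound for small $c_0$. In particular the supremum tends to $0$ when $\log T_N=o(N)$.

Conversely, suppose that $T_N\ge e^{\eta N}$ along a subsequence, and let $s=\eta/(2\|f\|_\infty)$. Given the past, an interval of length $s$ contains no spike with probability at least $e^{-\eta N/2}$. So with probability tending to $1$, there is such an interval before time $T_N$. Over this interval $\|U\|$ is multiplied by $e^{-s}$, while all elements of $\cU$ have the same positive norm. At one of its two ends, $d(U)$ is therefore at least a positive constant depending on $s$.
\end{proof}

\subsection{Main structure of the proof of Theorem \ref{thm:life}}

In the rest of Section \ref{S:long} we consider the ring model, with $N\ge3$. For $u\in E_N$ put
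\[
X(u):=\frac2N\sum_ju_je^{ix_j},\qquad r(u):=|X(u)|,\qquad u_j^\perp:=u_j-\operatorname{Re}\bigl(X(u)e^{-ix_j}\bigr).
\]
Then $X(w_j)=e^{ix_j}$ and $w_j^\perp=0$. A spike of neuron $j$ thus adds $\eps e^{ix_j}$ to $X$, and $U^\perp(t)=e^{-t}U^\perp(0)$. The set
\[
E_N^\circ:=\{u\in E_N:\ \max_j|u_j^\perp|\le\eps^2\}
\]
is invariant under the dynamics. Since $\max_j|u^\perp_j|\le C\sqrt N\|u\|$ and $C_0\ge10$, it contains $U(T_0)$ whenever $\|U(0)\|$ is bounded. For $u\in E_N^\circ$ we have $\|u-r(u)\cos(\cdot-\arg X(u))\|\le C\eps(1+r(u))$, and hence
\begin{equation}\label{eq:dr}
d(u)=\sqrt\pi\,|r(u)-A|+O\bigl(\eps(1+r(u))\bigr).
\end{equation}
We also note that $\bE_u\,r(U(t))\le r(u)+2\pi\|f\|_\infty$ for all $t$.

For a function $G$ of the amplitude, we write $\cA G$ for $\cA(G\circ r)$. Set
\[
m(r):=\exp\int_A^r\frac{\omega(s)}{\nu(s)}\,ds,\qquad [\chi]_r:=\max_{|s-r|\le\eps}\bigl(|\chi(s)|+|\chi'(s)|+|\chi''(s)|\bigr).
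\]
The next lemma is proved in the appendix.

\begin{lem}\label{lem:exp}
The following hold uniformly over $u\in E_N^\circ$ such that $r=r(u)$ lies in a fixed compact subset of $(0,\infty)$. The functions on the right are evaluated at $r$.
\begin{enumerate}
\item[(a)] For a fixed smooth $G$, $\cA G=bG'+O(\eps)$. Moreover $\cA V\le-cp^2+\eps\,\partial_pF(r,0)\,p'+C\eps^2$.
\item[(b)] For fixed $\lambda\in(0,1)$, $\cA e^{\lambda V/\eps}\le e^{\lambda V/\eps}(C-cp^2/\eps)$.
\item[(c)] If $G'=e^{V/\eps}\chi/m$, where $\chi$ is of class $C^2$ and may depend on $N$, then
\[
\cA G=\eps\,e^{V/\eps}\Bigl(\frac\nu m\,\chi'+O\bigl(\eps[\chi]_r\bigr)\Bigr),
\]
with a constant independent of $\chi$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:life}(i)]
Start from $u\in\cC_K\cap E_N^\circ$, so that $V(r(u))\le C_K\eps$. Let $\tau$ be the exit time of $r(U)$ from $(r_0,r_1)$, and let $V_*=\min\{V(r_0),V(r_1)\}$. The overshoot at time $\tau$ is at most $\eps$.

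On $[r_0,r_1]$ we have $p^2\ge cV$, so Lemma \ref{lem:exp}(b) gives $\cA e^{\lambda V/\eps}\le C$. Hence $\bP_u(\tau\le t)\le(C_K'+Ct)e^{-\lambda V_*/\eps}$. As $\lambda<1$ is arbitrary, this is the lower bound on $\tau$.

If $V_*=V(r_0)$, take $\chi(r)=r_1+1-r$ and $G(r)=\int_{r_0-\eps}^re^{V/\eps}\chi/m$. Otherwise take $\chi(r)=r_0-1-r$ and $G(r)=\int_{r_1+\eps}^re^{V/\eps}\chi/m$. In both cases $G\ge0$ on $[r_0-\eps,r_1+\eps]$ and $G(r(u))\le Ce^{V_*/\eps}$. Lemma \ref{lem:exp}(c) gives $\cA G\le-c\eps$ on $(r_0,r_1)$. Thus $\bE_u\tau\le C\eps^{-1}e^{V_*/\eps}$, which is the upper bound.
\end{proof}

Part (ii) rests on two further results, proved in Sections \ref{S:return} and \ref{S:EK}. The first shows that the process does not linger away from the core, even near the unstable circle.

\begin{lem}\label{lem:return}
Let $0<r_0<A$. There is $K_0$ such that the first time $\varsigma$ at which $r(U)\le r_0$ or $|r(U)-A|\le K_0\sqrt\eps$ satisfies $\bE_u\varsigma\le CN(1+r(u))$ for all $u\in E_N^\circ$.
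\end{lem}

In the bistable regime, fix $r_0\in(0,A_-)$, then $r_1>A$ with $V(r_1)>V(A_-)$, and $\eta\in(0,A-A_-)$ with $V(A+\eta)<V(A_-)$. Let $\tau'$ be the exit time of $r(U)$ from $(r_0,r_1)$, and let $\cN:=\{u\in E_N^\circ:|r(u)-A|\le\eta\}$.

\begin{prop}\label{prop:EK}
Uniformly over $u\in\cN$, we have $\bE_u\tau'=(1+o(1))\bT$ and $\bP_u\bigl(r(U(\tau'))\ge r_1\bigr)\to0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:life}(ii)]
Let $\tau\ge\tau'$ be the hitting time of $\{r\le r_0\}$. Since $U(T_0)\in\cN$ with probability tending to $1$, Proposition \ref{prop:EK} gives the lower bound.

For the upper bound, put $s_n=\sup_{u\in\cN}\bE_u[\tau\wedge n]$. If the exit at time $\tau'$ is through $r_1$, then by Lemma \ref{lem:return} the process reaches $\{r\le r_0\}\cup\cN$ in a further mean time at most $CN$. The strong Markov property gives, uniformly in $n$,
\[
s_n\le(1+o(1))\bT+o(1)\,(CN+s_n).
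\]
Thus $\sup_{\cN}\bE_u\tau\le(1+o(1))\bT$. By Lemma \ref{lem:return} again, $\bE_u\tau\le CN(1+r(u))+(1+o(1))\bT$ on all of $E_N^\circ$. We apply this at $u=U(T_0)$, whose amplitude has bounded mean.
\end{proof}

\subsection{About the return to the core}\label{S:return}

\begin{proof}[Proof of Lemma \ref{lem:return}]
Let $r_2=A+2\pi\|f\|_\infty+1$. On $[r_0,r_2]$, the zeros of $p$ are $A$ and possibly $A_-$. They are simple, and $p'(A_-)<0$. Lemma \ref{lem:exp}(a) therefore gives $\cA V\le-c\eps$ on this interval whenever $|r-A|>K_0\sqrt\eps$, for $K_0$ large. Near $A_-$ this comes from the term containing $p'$, and elsewhere from $-cp^2$.

Modify $V$ on $[r_2+1,\infty)$ into a smooth function $\widetilde V$ that is eventually affine and satisfies $\widetilde V'\ge c$ on $[r_2,\infty)$. A spike changes the amplitude by at most $\eps$. So for $r\ge r_2$,
\[
\cA\widetilde V\le\widetilde V'(r)\,(2\pi\|f\|_\infty-r)+C\eps\le-c .
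\]
Since $\widetilde V$ is bounded below and grows linearly, Dynkin's formula gives the result.
\end{proof}

\subsection{About the mean exit time}\label{S:EK}

\begin{proof}[Proof of Proposition \ref{prop:EK}]
\textbf{Step 1: three test functions.} Let $\delta=\eps^{2/5}$. Take a smooth $\varpi:\R\to[0,1]$ that equals $1$ for $|r-A|\le\delta$, vanishes for $|r-A|\ge2\delta$, and satisfies $|\varpi'|\le C/\delta$. On $[r_0-\eps,r_1+\eps]$ define
\[
\chi_0(r):=\frac1\eps\int_r^\infty\varpi\,\frac m\nu\,e^{-V/\eps},\qquad \chi_1(r):=r_1+1-r,\qquad
G_k(r):=\int_{r_0-\eps}^re^{V/\eps}\,\frac{\chi_k}m\quad(k=0,1).
\]
The function $\chi_0$ is nonincreasing and vanishes beyond $A+2\delta$. To the left of $A-2\delta$ it is constant, and by Laplace's method its value there is
\[
\overline\chi=\frac{1+o(1)}{\eps\,\nu(A)}\sqrt{\frac{2\pi\eps}{V''(A)}}=O(\eps^{-1/2}).
\]
Since $|p|\le C\delta$ on the support of $\varpi$ and $\delta^2\ge\eps$, we have $|\chi_0'|+|\chi_0''|\le C\delta\eps^{-2}e^{-V/\eps}$. The factor $e^{-V/\eps}$ changes by a bounded ratio over a distance $\eps$. Lemma \ref{lem:exp}(c) therefore gives, on $(r_0,r_1)$,
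\begin{equation}\label{eq:AG}
\cA G_0=-\varpi+O\bigl(\delta+\eps^{3/2}e^{V/\eps}\bigr),\qquad \cA G_1\le-c\,\eps\,e^{V/\eps}.
\end{equation}

Choose $r_*\in(r_0,A_-)$ with $V(r_*)>0$, and let $G_2(r):=L\min(r,r_*)$. Dynkin's formula holds for this piecewise affine function. For $r>r_*$, $G_2$ is at its maximum, so $\cA G_2\le0$. For $r_0<r\le r_*$, we have $\cA G_2\le L\,\cA r=L(b(r)+O(\eps))\le-1$ if the constant $L$ is large.

\textbf{Step 2: sub- and supersolution.} By \eqref{eq:AG},
\[
\cA(G_0+G_1)\le-\varpi+C\delta-\tfrac c2\,\eps e^{V/\eps},\qquad \cA(G_0-G_1)\ge-1-C\delta .
\]
If $r\ge r_*$ and $\varpi(r)<1$, then $V(r)\ge c\delta^2=c\,\eps^{4/5}$, so $\eps e^{V/\eps}$ tends to infinity uniformly. The region $r\le r_*$ is handled by $G_2$. Hence, on all of $(r_0,r_1)$,
\[
\cA(G_0+G_1+G_2)\le-1+C\delta .
\]

\textbf{Step 3: values of the test functions.} On $[r_0-\eps,A+\eta]$, the function $V$ has a unique maximum, at $A_-$, and it is nondegenerate. By Laplace's method, uniformly for $|r-A|\le\eta$,
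\[
G_0(r)=(1+o(1))\,\frac{\overline\chi}{m(A_-)}\sqrt{\frac{2\pi\eps}{|V''(A_-)|}}\;e^{V(A_-)/\eps}=(1+o(1))\bT,
\qquad G_1(r)=O(\sqrt\eps\,\bT).
\]
Here we used $V''=-b'/\nu$ at $A$ and $A_-$ to recognize \eqref{eq:Tbar}. Also $G_2=O(1)$. On $[r_0-\eps,r_0]$ we have $G_0\le Ce^{V(r_0)/\eps}=o(\bT)$. On $[r_1,r_1+\eps]$ we have $G_0\le C\bT$, whereas $G_1\ge c\,\eps\,e^{V(r_1)/\eps}$, which is much larger than $\bT$. So $G_0-G_1\le o(\bT)$ at every possible exit point.

\textbf{Step 4: conclusion.} The three functions are nonnegative. Dynkin's formula for $G_0+G_1+G_2$ gives $(1-C\delta)\bE_u\tau'\le(1+o(1))\bT$. For $G_0-G_1$ it gives $(1+o(1))\bT\le o(\bT)+(1+C\delta)\bE_u\tau'$. Finally, $G_1(r(U(t\wedge\tau')))$ is a nonnegative supermartingale, so the probability of leaving through $r_1$ is at most $G_1(r(u))/G_1(r_1)$, which tends to $0$.
\end{proof}

\section{Fluctuations on the manifold (proofs)}\label{S:fluct}
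\subsection{Main structure of the proofs}

We return to a general kernel. Let $\cG_N$ be the dihedral group of rotations and reflections of $S$ that permute the cells $I_i$, up to endpoints. It acts isometrically on $L^2(S)$ by $gu=u\circ g^{-1}$, and it preserves $E_N$ and $d$. Since $w$ is even, the law of $gU$ under $\bP_u$ is $\bP_{gu}$. Since $\hat u$ is even, $gu_\phi=u_{g\phi}$ and $\theta(gu)=g\theta(u)$. Let
\[
\cS_K:=\{u\in E_N:\ \|u-gu\|\le KN^{-1/2}\text{ for some reflection }g\in\cG_N\}.
\]
Every point of $S$ lies within $\eps$ of a reflection axis. It follows that $\cC_K\subset\cS_{2K+1}$.

\begin{deff}\label{def:adm}
A sequence of $\cG_N$-invariant Borel sets $\cD_N\subset E_N$ is \emph{admissible} if there are $\delta,K>0$ such that, for large $N$:
\begin{enumerate}
\item[(D1)] the $2\delta$-neighborhood of $\cD_N$ is contained in $\cO_\delta$;
\item[(D2)] $\bP_u(U(T_0)\in\cS_K)\ge\frac12$ for all $u\in E_N$ with $\operatorname{dist}(u,\cD_N)\le\delta$;
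\item[(D3)] from any $u\in\cD_N$, with probability at least $\frac12$, the process leaves $\cD_N$ or visits $\cC_K$ by time $N^2$.
\end{enumerate}
\end{deff}

The following proposition is proved in Section \ref{S:decomp}. It places no upper bound on $T_N$.

\begin{prop}\label{prop:decomp}
Let $(\cD_N)$ be admissible, with exit time $\tau$. Start from $u_N\in\cD_N\cap\cC_{K'}$, with $K'$ fixed, and let $T_N\to\infty$.
\begin{enumerate}
\item[(a)] $\sup_{t\ge0}\bP\bigl(t<\tau,\ d(U(t))>N^{-2/5}\bigr)\le e^{-N^{1/6}}$.
\item[(b)] There is a martingale $\cM$, started at $0$ and stopped at $\tau$, with jumps at most $C/N$ and a continuous bracket $\langle\cM\rangle_t\le Ct/N$, such that for every $s>0$, in probability,
\[
\sqrt{\frac N{T_N}}\,\sup_{t\le sT_N}\bigl|\Theta_N(t\wedge\tau)-\Theta_N(0)-\cM_t\bigr|\to0,\qquad
\frac{N\langle\cM\rangle_{sT_N}-\sigma^2(sT_N\wedge\tau)}{T_N}\to0 .
\]
\end{enumerate}
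\end{prop}

Let $W'$ be an independent Brownian motion, and set
\[
W_N(s):=\sigma^{-1}\sqrt{N/T_N}\,\cM_{sT_N}+W'(s)-W'\bigl(s\wedge(\tau/T_N)\bigr).
\]
This is a martingale for the filtration $\cF_{sT_N}\vee\sigma(W'(t),t\le s)$, with $\bE W_N(s)^2\le Cs$. Its jumps are bounded by constants tending to $0$, and its bracket is continuous and converges to $s$ in probability. Under these conditions, the martingale central limit theorem \cite[Theorem 7.1.4]{EK} gives
\begin{equation}\label{eq:WN}
W_N\Rightarrow W .
\end{equation}
By Proposition \ref{prop:decomp}(b), the rescaled phase and $\sigma W_N$, both stopped at $\tau/T_N$, differ by $o(1)$ in probability, locally uniformly. In particular,
\begin{equation}\label{eq:criterion}
\text{if }\tau/T_N\to\infty\text{ in probability, then the rescaled phase converges to }\sigma W .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}(ii) and (iii)]
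For (iii), take $\cD_N=\cD\cap E_N$. Condition (D1) holds for small $\delta$. Proposition \ref{prop:conf}(b), applied to the $\delta$-neighborhood of $\cD$, gives (D2) and (D3) for large $K$. We conclude by \eqref{eq:criterion}.

For (ii), take for $\cD$ a small tube around $\cU$. By Proposition \ref{prop:conf}(a), if $c_0$ is small, then $\tau_{\cD}\ge e^{2c_0N}$ with probability tending to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
\textbf{Step 1: annuli are admissible.} For $0<r_0<A<r_1<\infty$, let
\[
\cD_N=\{u\in E_N^\circ:\ r_0<r(u)<r_1\}.
\]
This set is $\cG_N$-invariant, and it may contain the unstable circle. Condition (D1) holds because $|z(u)|=\pi(1+O(\eps^2))\,r(u)$ on $E_N$. If $\|u\|$ is bounded, then $U(T_0)\in E_N^\circ$, and $r(U(T_0))\le C$ with probability at least $\frac12$. Such a state is within $C\eps$ of some $r\cos(\cdot-\phi)$ with $r\le C$, and so within $C'\eps$ of one of its mirror images. This gives (D2). Condition (D3) follows from Lemma \ref{lem:return}, Markov's inequality and \eqref{eq:dr}.

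If $A_-=0$, choose $r_0$ and $r_1$ so that $V(r_0)$ and $V(r_1)$ exceed $\limsup\eps\log T_N$. Theorem \ref{thm:life}(i) and \eqref{eq:criterion} then prove (i). From now on we are in the bistable regime, and $r_0,r_1,\tau'$ are as in Proposition \ref{prop:EK}.

\textbf{Step 2: two limiting martingales.} Construct $W_N$ with $T_N=\bT$, and let $\cE_N=\tau'/\bT$. Set $k_N(u)=\bE_u\tau'/\bT$ on $\cD_N$ and $k_N=0$ elsewhere. By Lemma \ref{lem:return} and Proposition \ref{prop:EK}, $k_N\le C$, and $k_N\to1$ uniformly on $\cN$. The process
\[
\bE[\cE_N\mid\cF_{s\bT}]=s\wedge\cE_N+k_N\bigl(U(s\bT\wedge\tau')\bigr)
\]
is a martingale whose mean tends to $1$. By Proposition \ref{prop:decomp}(a), for each $s$ it differs from $s\wedge\cE_N+\one_{\{\cE_N>s\}}$ by $o(1)$ in $L^1$.

The pair $(W_N,\cE_N)$ is tight. Let $(W,\cE)$ be a limit point; by \eqref{eq:WN}, $W$ is a Brownian motion. By uniform integrability, the martingale identities pass to the limit at times that are not atoms of $\cE$. They extend to all times by right continuity. Thus $W$ and
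\[
\Lambda(s):=s\wedge\cE+\one_{\{\cE>s\}}
\]
are martingales for the filtration generated by $W$ and $\one_{\{\cE\le\cdot\}}$, and $\bE\Lambda(s)=1$.

\textbf{Step 3: identification.} The last identity reads $\bP(\cE>s)=1-\int_0^s\bP(\cE>t)\,dt$, so $\cE$ is exponential with mean $1$. The process $e^s\one_{\{\cE>s\}}=1+\int_0^se^t\,d\Lambda(t)$ is a martingale of finite variation. For a real step function $\varphi$ with compact support,
\[
Y(s)=\exp\Bigl(i\int_0^s\varphi\,dW+\frac12\int_0^s\varphi^2\Bigr)
\]
is a bounded continuous martingale. These two martingales have zero covariation, so their product is a martingale. Hence
\[
\bE\bigl[Y(\infty)\one_{\{\cE>s\}}\bigr]=\bE\bigl[Y(s)\one_{\{\cE>s\}}\bigr]=e^{-s}
\]
for all $\varphi$ and $s$. This proves that $\cE$ and $W$ are independent.

By Proposition \ref{prop:EK}, $\tau'$ equals the lifetime with probability tending to $1$, and (ii) follows. If $T_N=o(\bT)$, then $\tau'/T_N\to\infty$ in probability, and \eqref{eq:criterion} gives (i).
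\end{proof}

\subsection{About odd observables}

We first give two couplings. Both use the fact that, as long as two copies started from $u$ and $u'$ have the same spikes, their difference at time $s$ is $e^{-s}(u-u')$.

\begin{lem}\label{lem:coupling}
Let $u,u'\in E_N$.
\begin{enumerate}
\item[(a)] If both copies are driven by the same Poisson measures, their spikes ever differ with probability at most $CN\|u-u'\|$.
\item[(b)] For each $t$, there is a coupling under which the spikes agree on $[0,t]$ with probability at least $\frac12\exp(-CN\|u-u'\|^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Until the first disagreement, disagreements occur at rate at most $\|f'\|_\infty e^{-s}\sum_j|u_j-u_j'|$. The integral of this rate is at most $CN\|u-u'\|$.

(b) Let $P$ and $P'$ be the two laws of the spike trains on $[0,t]$. Along a given spike train, their intensities are $\lambda_j=f(U_j(s-))$ and $\lambda_j'=f(U_j(s-)-e^{-s}(u_j-u_j'))$. By the likelihood ratio formula for point processes \cite[Chapter VI]{Bremaud}, the relative entropy is
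\[
\mathrm{KL}(P|P')=\bE_u\sum_j\int_0^t\Bigl(\lambda_j\log\frac{\lambda_j}{\lambda_j'}-\lambda_j+\lambda_j'\Bigr)ds .
\]
The integrand is at most $\frac12\max(\lambda_j,\lambda_j')\log^2(\lambda_j/\lambda_j')$. Since $f$ is bounded and $\log f$ is Lipschitz, it is at most $Ce^{-2s}(u_j-u_j')^2$. So $\mathrm{KL}(P|P')\le CN\|u-u'\|^2$. The Bretagnolle--Huber inequality \cite[Lemma 2.6]{Tsybakov} states that $\int\min(dP,dP')\ge\frac12e^{-\mathrm{KL}(P|P')}$. A maximal coupling gives (b).
\end{proof}

We call $\beta:E_N\to\R$ \emph{odd} if it is invariant under the rotations of $\cG_N$ and changes sign under its reflections. The following estimate is uniform in time, and this is what gives access to all time scales.

\begin{prop}\label{prop:odd}
Let $\beta$ be odd, bounded and Lipschitz. Assume that it vanishes outside a closed set $\cH\subset E_N$ on which $\bP_u(U(T_0)\in\cS_K)\ge\frac12$. Then $H_t(u):=\bE_u\int_0^t\beta(U(s))\,ds$ satisfies
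\[
\sup_{t\ge0}\,\sup_{u\in E_N}|H_t(u)|\le C_K\bigl(\|\beta\|_\infty\log N+N^{-10}\Lip\beta\bigr).
\]
\end{prop}

\begin{proof}
Fix $T$ and let $M=\sup_{t\le T}\|H_t\|_\infty$, which is finite. Put $\iota=T_0\|\beta\|_\infty+N^{-10}\Lip\beta$. Below, $t\le T$. Use the coupling of Lemma \ref{lem:coupling}(a), and apply the strong Markov property at the first disagreement. This gives
\begin{equation}\label{eq:HLip}
|H_t(u)-H_t(u')|\le(\Lip\beta+CNM)\,\|u-u'\| .
\end{equation}
If $t\le T_0$, then $|H_t|\le\iota$. Otherwise,
\begin{equation}\label{eq:Hmarkov}
H_t(u)=H_{T_0}(u)+\bE_uH_{t-T_0}(U(T_0)).
\end{equation}

Let $u\in\cS_K$, and let $g$ be a reflection with $\|u-gu\|\le KN^{-1/2}$. By symmetry, $2H_t(u)=H_t(u)-H_t(gu)$. By Lemma \ref{lem:coupling}(b), the processes started from $u$ and $gu$ can be coupled so that they are within $N^{-10}$ of each other at time $T_0$ with probability at least $q:=\frac12e^{-CK^2}$. Applying \eqref{eq:Hmarkov} to each of them, and then \eqref{eq:HLip}, we get
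\[
2|H_t(u)|\le2T_0\|\beta\|_\infty+2(1-q)M+N^{-10}(\Lip\beta+CNM).
\]
For large $N$, independently of $T$, it follows that $|H_t|\le(1-q/2)M+\iota$ on $\cS_K$.

For $u\in\cH$, the hypothesis and \eqref{eq:Hmarkov} now give $|H_t(u)|\le(1-q/4)M+2\iota$. The same bound holds for $u\notin\cH$, by the strong Markov property at the entrance time into $\cH$, since $\beta$ vanishes before that time. Therefore $M\le8\iota/q$, and this bound does not depend on $T$.
\end{proof}

\subsection{About the decomposition of Proposition \ref{prop:decomp}}\label{S:decomp}

\begin{proof}[Proof of Proposition \ref{prop:decomp}]
\textbf{Step 1: proof of (a).} By Proposition \ref{prop:conf}(a), a process started in $\cC_K\cup\cC_{K'}$ exceeds the distance $N^{-2/5}$ within time $N^3$ with probability at most $CN^3e^{-cN^{1/5}}$. This settles the case $t\le N^3$. For $t>N^3$, condition (D3) shows that the process stays in $\cD_N\setminus\cC_K$ throughout $[t-N^3,t]$ with probability at most $2^{-N}$. If it visits $\cC_K$ during this interval, we apply the previous bound from the first visit.

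\textbf{Step 2: the martingale.} By (D1), up to time $\tau$ the process $\theta_N(t):=\Theta_N(t)+\alpha(U(t))$ is a lift of $\theta(U(t))$ with jumps $O(\eps)$. Define $\cM$ by
\[
\theta_N(t\wedge\tau)-\theta_N(0)=\int_0^{t\wedge\tau}\beta(U(s))\,ds+\cM_t,\qquad \beta:=\cA\theta,
\]
where the increments of $\theta$ in \eqref{eq:gen} are taken in $(-\pi,\pi]$. Then $\langle\cM\rangle_t=\int_0^{t\wedge\tau}\Gamma(U(s))\,ds$, with
\[
\Gamma(u)=\sum_jf(u_j)\bigl(\theta(u+\eps w_j)-\theta(u)\bigr)^2\le C/N .
\]
Let $d=d(u)\le\delta_0$ and $\phi=\Theta(u)$. The identity $\cL_\phi\dot u_\phi=0$ means that $\langle w(\cdot-x_j),\dot u_\phi\rangle_\phi=\dot u_\phi(x_j)$. By Lemma \ref{lem:Q}, the $j$th increment of $\theta$ is therefore $\eps\mu^{-1}\dot u_\phi(x_j)+O(\eps(d+\eps))$. Hence
\[
N\Gamma(u)=\frac{2\pi}{\mu^2}\int_Sf(u)\,\dot u_\phi^2+O(d+\eps)=\sigma^2+O(d+\eps).
\]
Together with (a), this proves the convergence of the bracket.

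\textbf{Step 3: splitting the drift.} On the $\frac32\delta$-neighborhood of $\cD_N$ in $E_N$, the function $\beta$ is odd, and it is bounded and locally Lipschitz uniformly in $N$. This follows from \eqref{eq:gen}, the bounds on the derivatives of $\theta$, and $\eps\sum_j|u_j-u'_j|\le C\|u-u'\|$. By Lemma \ref{lem:Q} and \eqref{eq:genapprox}, $|\beta|\le C(d^2+\eps)$ there. Introduce the invariant cutoffs
\[
\zeta_0(u)=\bigl(1-\operatorname{dist}(u,\cD_N)/\delta\bigr)_+,\qquad \zeta_1(u)=\min\bigl\{1,\ (2-N^{2/5}d(u))_+\bigr\},
\]
and set $\beta_1=\zeta_0\zeta_1\beta$ and $\beta_2=\zeta_0(1-\zeta_1)\beta$, extended by $0$. Both are odd and $CN$-Lipschitz on $E_N$, and $\beta=\beta_1+\beta_2$ on $\cD_N$. We have $\|\beta_1\|_\infty\le CN^{-4/5}$ and $\|\beta_2\|_\infty\le C$, and $\beta_2$ vanishes where $d\le N^{-2/5}$.

By (D2), Proposition \ref{prop:odd} applies to $\beta_k$. The corresponding functions $H^k_t$ are bounded, uniformly in $t$, by
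\[
M_1=CN^{-4/5}\log N\qquad\text{and}\qquad M_2=C\log N .
\]

\textbf{Step 4: the drift is negligible.} Let $T=sT_N$ and $Y_k(t)=\int_0^{t\wedge\tau}\beta_k(U(t'))\,dt'$. The process
\[
Y_k(t)+H^k_{T-t\wedge\tau}\bigl(U(t\wedge\tau)\bigr),\qquad t\le T,
\]
is a martingale, so $\bigl|\bE[Y_k(T)-Y_k(t)\mid\cF_t]\bigr|\le2M_k$. From $Y_k(T)^2=2\int_0^T(Y_k(T)-Y_k(t))\,dY_k(t)$ we deduce $\bE Y_k(T)^2\le4M_k\,\bE\int_0^{T\wedge\tau}|\beta_k(U(t))|\,dt$. Doob's inequality for the same martingale then gives
\[
\bE\sup_{t\le T}Y_k(t)^2\le CM_k^2+CM_k\,\bE\int_0^{T\wedge\tau}|\beta_k(U(t))|\,dt .
\]
For $k=1$, the right side is at most $C(1+T)N^{-8/5}\log^2N=o(T_N/N)$.

It remains to show that $Y_2$ and $\alpha(U)$ are uniformly $o(\sqrt{T_N/N})$ in probability. By (a),
\[
\bE\int_0^{T\wedge\tau}|\beta_2(U(t))|\,dt\le CTe^{-N^{1/6}} .
\]
Passing to subsequences, we may assume that $T_N\ge N^2$ for all $N$, or that $T_N\le N^2$ for all $N$.

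In the first case, $\bE\sup_{t\le T}Y_2(t)^2\le C(\log N+Te^{-N^{1/6}})\log N=o(T_N/N)$. Moreover $\alpha$ is bounded on $\cO_\delta$, while $T_N/N\to\infty$.

In the second case, $\bE\sup_{t\le T}|Y_2(t)|\le CN^2e^{-N^{1/6}}$. By Lemma \ref{lem:Q} and Proposition \ref{prop:conf}(a), $\sup_{t\le T}|\alpha(U(t))|=O_{\bP}(\sqrt{\log(T_N)/N})$. This is negligible because $T_N\to\infty$.
\end{proof}

\appendix
\section{Appendix: expansions of the generator}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
Put $y_j=x_j-\arg X(u)$. After a spike of neuron $j$, the amplitude is $|r+\eps e^{iy_j}|=r+\eps\xi_j$, where
\[
|\xi_j|\le1,\qquad \xi_j=\cos y_j+\eps\,\frac{\sin^2y_j}{2r}+O(\eps^2).
\]
Thus
\begin{equation}\label{eq:radial}
\cA G=-rG'(r)+\sum_jf(u_j)\bigl(G(r+\eps\xi_j)-G(r)\bigr),\qquad f(u_j)=f(r\cos y_j)+O(\eps^2).
\end{equation}
For a periodic $C^2$ function $\Phi$, the midpoint rule gives $\eps\sum_j\Phi(y_j)=\int_S\Phi+O(\eps^2\|\Phi''\|_\infty)$. Also, since $F(r,p(r))=0$ and $\partial_pF\ge c$ on compact sets, we have, with $p=p(r)$,
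\begin{equation}\label{eq:convex}
p\,F(r,\lambda p)\le-c(1-\lambda)p^2,\qquad 0\le\lambda<1 .
\end{equation}

(a) A Taylor expansion in \eqref{eq:radial} gives
\[
\cA G=bG'+\eps\,\partial_pF(r,0)\,G''+O(\eps|G'(r)|+\eps^2).
\]
For $G=V$, use \eqref{eq:convex} with $\lambda=0$, and absorb $\eps|p|$ by Young's inequality.

(b) We have $V(r+\eps\xi_j)-V(r)=\eps p\cos y_j+O(\eps^2)$. Hence
\[
e^{-\lambda V/\eps}\cA e^{\lambda V/\eps}=\frac1\eps\Bigl(-\lambda rp+\int_Sf(r\cos y)(e^{\lambda p\cos y}-1)\,dy\Bigr)+O(1)=\frac{\lambda p\,F(r,\lambda p)}\eps+O(1),
\]
and \eqref{eq:convex} applies.

(c) Let $\varphi=\chi/m$, so that $[\varphi]_r\le C[\chi]_r$. For $|s|\le1$,
\[
e^{-V(r)/\eps}G'(r+\eps s)=e^{ps}\Bigl(\varphi+\eps s\varphi'+\frac\eps2s^2p'\varphi\Bigr)+O(\eps^2[\varphi]_r),
\]
where $\varphi,\varphi',p,p'$ are evaluated at $r$. Integrating from $0$ to $\xi_j$, we obtain
\begin{align*}
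\frac{G(r+\eps\xi_j)-G(r)}{\eps\,e^{V(r)/\eps}}
={}&\varphi\int_0^{\cos y_j}e^{ps}ds+\eps\varphi'\int_0^{\cos y_j}se^{ps}ds\\
&+\eps\varphi\Bigl(\frac{p'}2\int_0^{\cos y_j}s^2e^{ps}ds+\frac{\sin^2y_j}{2r}\,e^{p\cos y_j}\Bigr)+O(\eps^2[\varphi]_r).
\end{align*}
Insert this in \eqref{eq:radial} and replace the sums by integrals. By the definitions of $F$, $\nu$ and $\omega$,
\[
e^{-V/\eps}\cA G=\varphi\,F(r,p)+\eps\,(\nu\varphi'+\omega\varphi)+O(\eps^2[\varphi]_r).
\]
The first term is zero. Since $m'/m=\omega/\nu$, we have $\nu\varphi'+\omega\varphi=\nu\chi'/m$, which proves (c).
\end{proof}

\end{document}
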